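\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsfonts,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{se}[thm]{}

\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Reconstructing Manifolds from a Single Time Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E40, 37A20, 46L36, 46L55, 53C24, 82B10}
\keywords{\normalfont boundary action, time evolution, KMS state, orbit equivalence, rigidity}

\begin{abstract} \noindent Cornelissen and Marcolli recovered a finite graph from the Busemann time evolution on a non-involutive subalgebra of its boundary crossed product, and asked whether the subalgebra is needed. We prove that for manifolds it is not, and that often the topology of the boundary is not needed either. A locally symmetric manifold with Zariski dense fundamental group, of any rank and any volume, is determined up to isometry by one flow on a von Neumann algebra. So is a closed surface of variable negative curvature. In particular, one state on the injective factor of type $\mathrm{III}_1$ determines a locally symmetric manifold of finite volume.
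\end{abstract}

\maketitle

\section{Introduction}

Cornelissen and Marcolli \cite{CM} propose that a geometric object which is rigid in the sense of ergodic theory should be recoverable from a quantum statistical mechanical system, that is, from an operator algebra with a one-parameter group of automorphisms. They test this on finite graphs, and state that Riemann surfaces with a Schottky uniformization behave in the same way. Their isomorphisms, however, have to preserve a non-involutive subalgebra. It is this subalgebra that supplies the map between the boundaries, through \cite{DK}, and they ask whether it can be omitted. We carry out their proposal for manifolds, assuming only an isomorphism of algebras that respects the time evolution.

\begin{se}
A \emph{boundary system} $(\Gamma,Z,b)$ consists of a countable group $\Gamma$, a compact metrizable space $Z$ on which $\Gamma$ acts by homeomorphisms, and continuous functions $b_\gamma\colon Z\to\R$ with
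\begin{equation}\label{cocycle}
b_{\gamma\delta}=b_\gamma+b_\delta\circ\gamma^{-1}\qquad(\gamma,\delta\in\Gamma).
\end{equation}
The reduced crossed product $A=C(Z)\rtimes\Gamma$ is generated by $C(Z)$ and unitaries $u_\gamma$ with $u_\gamma fu_\gamma^*=f\circ\gamma^{-1}$. It carries the \emph{time evolution}
$$\sigma_t(fu_\gamma)=e^{itb_\gamma}fu_\gamma .$$
If $\mu$ is a quasi-invariant probability measure on $Z$, the same formula defines a time evolution on the von Neumann algebra $N=L^\infty(Z,\mu)\rtimes\Gamma$. An \emph{isomorphism} $(A,\sigma)\cong(A',\sigma')$, or $(N,\sigma)\cong(N',\sigma')$, is a $*$-isomorphism $\theta$ with $\theta\sigma_t=\sigma'_t\theta$ for all $t$. Primes always refer to a second system.

If $d\gamma_*\mu/d\mu=e^{-\beta b_\gamma}$ for all $\gamma$, then $\varphi(\sum f_\gamma u_\gamma)=\int f_1\,d\mu$ is an equilibrium (KMS) state, and its modular group on $N$ is $t\mapsto\sigma_{\beta t}$.
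\end{se}

\begin{se}\label{hadamard}
Let $M=\Gamma\backslash\widetilde M$ be a complete connected Riemannian manifold of nonpositive sectional curvature and dimension at least two. Fix a base point $x\in\widetilde M$, and let $Z$ be the sphere at infinity. Put
$$B_\xi(y,z)=\lim_{p\to\xi}\bigl(d(y,p)-d(z,p)\bigr),\qquad b_\gamma(\xi)=B_\xi(\gamma x,x).$$
We write $(A_M,\sigma)$ for the resulting system. Up to conventions, it is the one attached to graphs in \cite{CM}, to Kleinian groups in \cite{Lott} and to hyperbolic groups in \cite{Nica}. A \emph{pointed isometry} $M\to M'$ is an isometry taking the image of $x$ to the image of $x'$.

If $M$ is closed and negatively curved, the algebra $A_M$ depends only on $\Gamma$. It is simple, nuclear and purely infinite \cite{AD}, and retains only $K$-theoretic information. The time evolution restores the geometry.
\end{se}

\begin{thm}\label{A}
Let $M$ and $M'$ be as in \textup{\ref{hadamard}}, and consider the following statements:
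\begin{enumerate}
\item[\textup{(a)}] there is a pointed isometry $M\to M'$;
\item[\textup{(b)}] $(A_M,\sigma)\cong(A_{M'},\sigma')$;
\item[\textup{(c)}] there is an isomorphism $\alpha\colon\Gamma\to\Gamma'$ with $d(x,\gamma x)=d(x',\alpha(\gamma)x')$ for all $\gamma\in\Gamma$.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}, and \textup{(b)} implies \textup{(c)}. If both manifolds are closed, \textup{(b)} and \textup{(c)} are equivalent. If both are closed and negatively curved, and $M$ is a surface or is locally symmetric, all three statements are equivalent.
\end{thm}

\begin{se}\label{symmetric}
Our main results concern the von Neumann algebra, where the topology of $Z$ is no longer visible. Let $\g\neq0$ be a real semisimple Lie algebra without compact ideals, and let $S$ be its symmetric space, with the metric given by the Killing form. The isometry group of $S$ is $\Aut(\g)$; let $G$ be its identity component. Let $Z$ be the Furstenberg boundary, that is, the set of minimal parabolic subalgebras of $\g$. For $y\in S$, let $\nu_y$ be the probability measure on $Z$ that is invariant under the stabilizer of $y$ in $G$.

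Let $\Gamma\subset\Aut(\g)$ be discrete, torsion free and \emph{Zariski dense}, by which we mean that its Zariski closure contains $G$. Put $M=\Gamma\backslash S$, fix $x\in S$, and define
$$b_\gamma=-\log\frac{d\nu_{\gamma x}}{d\nu_x}.$$
In rank one this is a constant multiple of the Busemann function. There is a unique minimal closed $\Gamma$-invariant set $\Lambda\subset Z$, the \emph{limit set}, and the action on it is proximal: any two points can be moved arbitrarily close together (see \cite{Benoist,BQ}).
\end{se}

\begin{se}\label{doubly}
A quasi-invariant measure $\mu$ is \emph{doubly ergodic} if the diagonal action of $\Gamma$ on $(Z\times Z,\mu\times\mu)$ is ergodic. The usual boundary measures have this property:
\begin{itemize}
\item $\nu_x$, if $\Gamma$ is a lattice, by Moore's ergodicity theorem \cite{Zimmer};
\item the Patterson--Sullivan measure of a convex cocompact group in negative curvature, and more generally of a group of divergence type \cite{Roblin};
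\item for every $\Gamma$ as in \ref{symmetric}, the hitting measure of a symmetric random walk whose steps generate $\Gamma$ \cite{Kaimanovich}.
\end{itemize}
\end{se}

\begin{thm}\label{B}
Let $M=\Gamma\backslash S$ and $M'=\Gamma'\backslash S'$ be as in \textup{\ref{symmetric}}. Then the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] there is a pointed isometry $M\to M'$;
\item[\textup{(b)}] $(C(\Lambda)\rtimes\Gamma,\sigma)\cong(C(\Lambda')\rtimes\Gamma',\sigma')$;
\item[\textup{(c)}] $(L^\infty(Z,\mu)\rtimes\Gamma,\sigma)\cong(L^\infty(Z',\mu')\rtimes\Gamma',\sigma')$ for some doubly ergodic measures $\mu$ and $\mu'$.
\end{enumerate}
\end{thm}

The two groups are not assumed to be isomorphic or finitely generated, and the two manifolds are not assumed to have the same dimension or rank. The theorem applies to every Schottky group in $\mathrm{PSL}_2(\mathbf C)$ whose limit set does not lie in a circle. For these groups, the time evolution alone therefore determines the uniformized Riemann surface up to complex conjugation.

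Now let $\Gamma$ be a lattice, so that it is Zariski dense by Borel's density theorem, and take $\mu=\nu_x$. The action is amenable and of type $\mathrm{III}_1$ (see \cite{Zimmer}). By \cite{Connes,Haagerup}, the algebra $N$ is then always the same factor $R_\infty$, and says nothing about $M$. The state $\varphi=\varphi_{M,x}$ has modular group $\sigma$, and an isomorphism that preserves states intertwines their modular groups. Theorem \ref{B} thus gives the following.

\begin{cor}
Let $M$ and $M'$ be locally symmetric manifolds of noncompact type and finite volume, with their Killing metrics. The states $\varphi_{M,x}$ and $\varphi_{M',x'}$ on the injective factor $R_\infty$ of type $\mathrm{III}_1$ are conjugate under an automorphism of $R_\infty$ if and only if there is a pointed isometry $M\to M'$.
\end{cor}

For surfaces, this rigidity holds in the whole infinite-dimensional family of negatively curved metrics.

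\begin{thm}\label{C}
Let $M$ and $M'$ be closed surfaces with smooth metrics of negative curvature, with boundary systems as in \textup{\ref{hadamard}}. Let $\mu$ and $\mu'$ be doubly ergodic measures, for instance the Patterson--Sullivan measures. If
$$(L^\infty(Z,\mu)\rtimes\Gamma,\sigma)\cong(L^\infty(Z',\mu')\rtimes\Gamma',\sigma'),$$
then there is a pointed isometry $M\to M'$.
\end{thm}

The proofs have two steps. First, the fixed points of $\sigma$ turn out to be exactly the functions on the boundary, so that an isomorphism gives an orbit equivalence preserving $b$. The passage from algebras to orbit equivalences follows Feldman and Moore \cite{FM}; for a general $C^*$-algebraic version see \cite{CRST}, and for the role of connectedness see \cite{Li}. Second, we show that this orbit equivalence is a conjugacy. In the measurable setting this is the main point, because amenable actions of type $\mathrm{III}_1$ are all orbit equivalent to each other.

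The classical rigidity theorems for boundary actions, such as those of Sullivan \cite{Sullivan} and Yue \cite{Yue}, start from a map that is already equivariant for a group isomorphism. They are what is used in \cite{CM0}, where a Riemann surface is recovered from a spectral triple on the commutative algebra $C(\Lambda)$. Here the group isomorphism has to be found. The idea that a Jacobian can force a measurable map to be regular appears in work of Shub and Sullivan on circle maps \cite{SS}. Using double ergodicity to make equivariant maps constant is a standard device; see \cite{BM}.

\begin{remark}\label{limits}
Three questions are not settled here. Our arguments do not apply to graphs themselves (Remark \ref{trees}), and say nothing about reconstruction from decks. For closed manifolds of variable negative curvature and dimension at least three, we obtain (c) of Theorem \ref{A}, but not (a). The missing implication would follow from the Burns--Katok conjecture on the marked length spectrum, which is open; see \cite{Humbert}, and compare Remark \ref{field}. Finally, we do not prove an analogue of Theorem \ref{C} in higher dimension.
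\end{remark}

\section{Proof of Theorem \ref{A}}

We begin with two lemmas that serve for all three theorems. They have a \emph{topological} version, for $A$, and a \emph{measured} version, for $N$. In the measured version, all identities are meant almost everywhere.

\begin{se}[Separating systems]
Call a boundary system \emph{separating} if, for every $\gamma\neq1$, the zero set of $b_\gamma$ has empty interior (topological version), or is $\mu$-null (measured version). By \eqref{cocycle} we have $b_\delta-b_\gamma=b_{\gamma^{-1}\delta}\circ\gamma^{-1}$, so the same then holds for $\{b_\gamma=b_\delta\}$ whenever $\gamma\ne\delta$. This gives a uniqueness principle:
\begin{quote}
(U) \ If $k,l\colon Z\to\Gamma$ are locally constant, respectively measurable, and $b_{k(\xi)}(\xi)=b_{l(\xi)}(\xi)$, then $k=l$.
\end{quote}
Every element $a$ of $A$ or $N$ is determined by its Fourier coefficients $a_\gamma=\mathbf E(au_\gamma^*)$, where $\mathbf E$ is the canonical conditional expectation onto the functions on $Z$. They satisfy
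$$\sigma_t(a)_\gamma=e^{itb_\gamma}a_\gamma,\qquad \mathbf E(aa^*)=\sum_\gamma|a_\gamma|^2 .$$
\end{se}

\begin{lem}\label{match}
Let $\theta$ be an isomorphism between the algebras with time evolution of two separating systems. Then there is a homeomorphism, respectively a nonsingular isomorphism, $\Phi\colon Z\to Z'$ with $\theta(f)=f\circ\Phi^{-1}$ for all functions $f$. Moreover, there are bijections $w_\xi\colon\Gamma\to\Gamma'$ such that each map $\xi\mapsto w_\xi(\gamma)$ is locally constant, respectively measurable, and
\begin{align}
b'_{w_\xi(\gamma)}(\Phi\xi)&=b_\gamma(\xi),\label{heights}\\
\Phi(\gamma^{-1}\xi)&=w_\xi(\gamma)^{-1}\Phi\xi,\label{orbits}\\
w_\xi(\gamma\delta)&=w_\xi(\gamma)\,w_{\gamma^{-1}\xi}(\delta).\label{wcocycle}
\end{align}
\end{lem}

\begin{proof}
If $a$ is fixed by $\sigma$, then $(e^{itb_\gamma}-1)a_\gamma=0$ for all $t$, so $a_\gamma$ vanishes wherever $b_\gamma\neq0$. Hence $a_\gamma=0$ for $\gamma\neq1$. The fixed point algebra is therefore $C(Z)$, respectively $L^\infty(Z,\mu)$. The map $\theta$ restricts to an isomorphism of fixed point algebras, which is induced by a map $\Phi$ as stated.

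Fix $\gamma$ and put $v=\theta(u_\gamma)$. Then $\sigma'_t(v)=e^{it\,b_\gamma\circ\Phi^{-1}}v$. Comparing coefficients, we find that
$$b'_{\kappa}=b_\gamma\circ\Phi^{-1}\quad\text{on } Z'_\kappa:=\{v_\kappa\neq0\}\qquad(\kappa\in\Gamma').$$
The sets $Z'_\kappa$ are open, respectively measurable. They are pairwise disjoint because the second system is separating, and they cover $Z'$ because $\sum|v_\kappa|^2=\mathbf E(vv^*)=1$. Define $w_\xi(\gamma)=\kappa$ when $\Phi\xi\in Z'_\kappa$. Then \eqref{heights} holds.

For a function $f$ on $Z$ we have $v\,\theta(f)=\theta(f\circ\gamma^{-1})\,v$. The coefficient of $u_\kappa$ in this identity shows that $f\circ\Phi^{-1}\circ\kappa^{-1}=f\circ\gamma^{-1}\circ\Phi^{-1}$ on $Z'_\kappa$. Letting $f$ run over a countable family that separates points gives \eqref{orbits}.

Write $\kappa=w_\xi(\gamma)$ and $\kappa_1=w_{\gamma^{-1}\xi}(\delta)$. By \eqref{cocycle}, \eqref{heights} and \eqref{orbits},
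$$b_{\gamma\delta}(\xi)=b'_\kappa(\Phi\xi)+b'_{\kappa_1}(\kappa^{-1}\Phi\xi)=b'_{\kappa\kappa_1}(\Phi\xi),$$
so \eqref{wcocycle} follows from (U). Finally, the same construction for $\theta^{-1}$ gives maps $w'_{\xi'}\colon\Gamma'\to\Gamma$. By \eqref{heights} and (U), the maps $w_\xi$ and $w'_{\Phi\xi}$ are inverse to each other.
\end{proof}

\begin{lem}\label{constant}
In the situation of Lemma \textup{\ref{match}}, assume one of the following:
\begin{enumerate}
\item[\textup{(i)}] \textup{(topological version)} $Z$ is connected;
\item[\textup{(ii)}] \textup{(topological version)} the action on $Z$ is proximal, and every point has a neighbourhood on which the whole bijection $w_\xi$ is constant;
\item[\textup{(iii)}] \textup{(measured version)} $\mu$ is doubly ergodic, and the whole bijection $w_\xi$ is constant on some set of positive measure.
\end{enumerate}
Then $w_\xi$ does not depend on $\xi$, and is a group isomorphism $\alpha\colon\Gamma\to\Gamma'$.
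\end{lem}

\begin{proof}
In case (i), each locally constant map $\xi\mapsto w_\xi(\gamma)$ is constant. For the other cases, note that by \eqref{wcocycle} the bijection $w_\xi$ determines $w_{\gamma^{-1}\xi}$. So the set
$$D=\{(\xi,\eta)\,:\,w_\xi=w_\eta\}$$
is invariant under $\Gamma$. In case (ii) it is a neighbourhood of the diagonal, and proximality gives $D=Z\times Z$. In case (iii) it has positive measure, hence full measure. In all cases $w_\xi$ is constant, and \eqref{wcocycle} then says that it is a homomorphism.
\end{proof}

\begin{se}[Busemann functions are nowhere locally constant]\label{sandwich}
Let $M$ be as in \ref{hadamard}, and let $y\neq x$ be a point of $\widetilde M$. We claim that $\xi\mapsto B_\xi(y,x)$ is not constant on any non-empty open set $O\subset Z$. Since $\Gamma$ acts freely on $\widetilde M$, this shows that the system is separating.

If $z\in\widetilde M$ is close enough to a point of $O$, the ray from $x$ through $z$ and the ray from $y$ through $z$ end at points $\xi_1,\xi_2\in O$. As $\dim M\geq2$, we can choose such a $z$ off the geodesic through $x$ and $y$. Put $F(p)=d(y,p)-d(x,p)$. By the triangle inequality, $F$ is non-increasing along the first ray. If $p$ lies on this ray beyond $z$, then $F(p)<F(z)$: equality would mean $d(y,p)=d(y,z)+d(z,p)$, which would put $y$ on the geodesic through $x$ and $z$. In the same way, $F$ increases along the second ray. Therefore
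$$B_{\xi_1}(y,x)<F(z)<B_{\xi_2}(y,x),$$
which proves the claim.
\end{se}

\begin{se}[Lengths of loops]\label{loops}
It is clear that (a) implies (b). Assume (b). The sphere $Z$ is connected, so Lemmas \ref{match} and \ref{constant} give an isomorphism $\alpha$ with $b'_{\alpha(\gamma)}\circ\Phi=b_\gamma$. Now
\begin{equation}\label{max}
\max_{\xi\in Z}b_\gamma(\xi)=d(x,\gamma x),
\end{equation}
the maximum being attained at the end of the ray from $\gamma x$ through $x$. This gives (c).

Conversely, assume (c), and let both manifolds be closed. The continuous map
$$\iota\colon Z\to\R^\Gamma\colon\xi\mapsto(b_\gamma(\xi))_\gamma$$
is injective. Indeed, let $\xi\neq\eta$, and let $c$ be the ray from $x$ to $\xi$. The function $B_\eta(c(t),x)-B_\xi(c(t),x)$ is convex with positive derivative at $t=0$, hence unbounded. Busemann functions are $1$-Lipschitz and $c$ stays within bounded distance of $\Gamma x$, so $\iota(\xi)\ne\iota(\eta)$.

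The image of $\iota$ is the set of pointwise limits of the functions $\gamma\mapsto d(\gamma x,\delta x)-d(x,\delta x)$ as $\delta\to\infty$ in $\Gamma$. By (c), $\alpha$ identifies the images of $\iota$ and $\iota'$. This yields a homeomorphism $\Phi$ with $b'_{\alpha(\gamma)}\circ\Phi=b_\gamma$, which is $\alpha$-equivariant by \eqref{cocycle}. Then $fu_\gamma\mapsto(f\circ\Phi^{-1})u_{\alpha(\gamma)}$ is an isomorphism as in (b).
\end{se}

\begin{se}[From lengths to isometries]\label{mls}
Let $M$ and $M'$ be closed and negatively curved, and assume (c). Then $\alpha$ preserves the translation lengths $\lim_n d(x,\gamma^nx)/n$; in other words, the marked length spectra agree. If $M$ is a surface \cite{Otal,Croke} or is locally symmetric \cite{Hamenstadt,BCG}, this implies that there is an $\alpha$-equivariant isometry $\widetilde M\to\widetilde M'$. Use it to identify the two spaces and the two groups. It remains to show that $x=x'$.

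If $\delta_nx\to\xi$, then also $\delta_nx'\to\xi$. So (c) gives $B_\xi(\gamma x,x)=B_\xi(\gamma x',x')$ for all $\gamma$ and $\xi$. This says that the continuous function $\xi\mapsto B_\xi(x',x)$ is $\Gamma$-invariant. The action on $Z$ is minimal, so the function is constant. As it takes both values $\pm d(x,x')$, we get $x=x'$. Theorem \ref{A} is proved. \hfill$\Box$
\end{se}

\begin{remark}\label{field}
If all base points are used together, a closed negatively curved manifold is determined in every dimension. Write $\sigma^y$ for the time evolution on $A_M$ with base point $y$. Suppose that $\theta$ carries the family $\{\sigma^y\}$ onto the corresponding family for $M'$. The maps $\Phi$ and $\alpha$ are read off from $\theta$, so they do not depend on $y$. If $\theta$ carries $\sigma^y,\sigma^z$ to $\sigma^{y'},\sigma^{z'}$, then \eqref{heights} shows that $B_\xi(y,z)-B_{\Phi\xi}(y',z')$ is $\Gamma$-invariant, hence constant. The two terms have ranges $[-d(y,z),d(y,z)]$ and $[-d(y',z'),d(y',z')]$. So the constant is zero, and $y\mapsto y'$ is an isometry $\widetilde M\to\widetilde M'$. It is equivariant, because $B_{\Phi\xi}((\gamma y)',y')=B_\xi(\gamma y,y)=B_{\Phi\xi}(\alpha(\gamma)y',y')$ for all $\xi$.
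\end{remark}

\begin{remark}\label{trees}
The argument in \ref{sandwich} uses that geodesics do not branch. For a graph of minimal degree at least three, $b_\gamma$ vanishes on a non-empty open set whenever $d(x,\gamma x)$ is even. The system is then not separating, and its fixed point algebra is noncommutative.
\end{remark}

\section{Proof of Theorem \ref{B}}

A pointed isometry gives (b). It also gives (c), for any doubly ergodic $\mu$ and its image $\mu'$; such a $\mu$ exists by \ref{doubly}. We prove the two converses together. Call a set \emph{large} if it is a non-empty open subset of $\Lambda$ in case (b), and if it has positive $\mu$-measure in case (c).

\begin{se}[A finite-dimensional space of functions]\label{V}
For $\xi\in Z$, let $\mathfrak n_\xi$ be the nilradical of $\xi$. Let $p=\dim\mathfrak n_\xi$, and let $v_\xi$ span the line $\bigwedge^p\mathfrak n_\xi$. The map $\xi\mapsto\R v_\xi$ embeds $Z$ in the projective space of $\bigwedge^p\g$. An \emph{algebraic subset} of $Z$ is the common zero set in $Z$ of a family of homogeneous polynomials. These sets satisfy the descending chain condition. Since $\Gamma$ is Zariski dense and $G$ is transitive on $Z$, the only non-empty $\Gamma$-invariant algebraic subset is $Z$.

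The Cartan involution at $y\in S$ defines a Euclidean norm $\|\cdot\|_y$ on $\g$, and hence on $\bigwedge^p\g$. The Killing form identifies $\mathfrak n_\xi$ with the cotangent space of $Z$ at $\xi$, so $\|\cdot\|_y$ defines a Riemannian metric on $Z$. Its total volume does not depend on $y$, and its normalized volume is $\nu_y$. Therefore
$$f_y(\xi):=\Bigl(\frac{d\nu_y}{d\nu_x}(\xi)\Bigr)^{-2}=\frac{\|v_\xi\|_y^2}{\|v_\xi\|_x^2},\qquad f_{\gamma x}=e^{2b_\gamma}.$$
The map $y\mapsto f_y$ is injective. Indeed, if $z\neq y$, write $z=\exp(X)y$ with $X\neq0$ in a closed Weyl chamber at $y$, and let $\xi$ correspond to that chamber. The trace of $\mathrm{ad}\,X$ on $\mathfrak n_\xi$ is positive, so $\|v_\xi\|_z\neq\|v_\xi\|_y$.

Let $V$ be the real linear span of the functions $f_y$, for $y\in S$. Each element of $V$ is a quadratic form in $v_\xi$ divided by $\|v_\xi\|_x^2$. So $V$ has finite dimension, and a non-zero element of $V$ vanishes on a proper algebraic subset only. The action of $\Aut(\g)$ on quadratic forms induces an algebraic representation $\pi$ on $V$, with
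$$\pi(g)f_y=f_{gy}.$$
It is faithful, because $y\mapsto f_y$ is injective. The span of the functions $f_{\gamma x}$ is invariant under $\Gamma$, hence under $G$, and so it is all of $V$.
\end{se}

\begin{lem}\label{large}
No proper algebraic subset of $Z$ contains a large set. In particular, an element of $V$ that vanishes on a large set is zero.
\end{lem}

\begin{proof}
In case (b), finitely many translates of a large set cover $\Lambda$, by minimality. The space $Z$ is a connected real analytic manifold, so a finite union of proper algebraic subsets is proper. But the smallest algebraic subset containing $\Lambda$ is $\Gamma$-invariant, and therefore equals $Z$.

In case (c), any algebraic subset of positive measure contains one, say $Y$, that is minimal with this property. The translates of $Y$ are minimal too, so two distinct translates meet in a null set. The set $\bigcup_\delta\delta Y\times\delta Y$ is invariant and has positive measure, so it has full measure. If $\gamma Y\neq Y$, then $Y\times\gamma Y$ has positive measure, yet meets each $\delta Y\times\delta Y$ in a null set. This is impossible. Hence $Y$ is invariant, and $Y=Z$.
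\end{proof}

\begin{se}[The orbit equivalence is a conjugacy]
The group $\Gamma$ acts freely on $S$, so $f_{\gamma x}-1=f_{\gamma x}-f_x$ is a non-zero element of $V$ for $\gamma\neq1$. By Lemma \ref{large}, both systems are separating. Let $\Phi$ and $w_\xi$ be as in Lemma \ref{match}. Note that $\Phi$ maps large sets to large sets.

Choose $\gamma_1,\dots,\gamma_r$ such that the functions $f_{\gamma_ix}$ form a basis of $V$. Partition $\Lambda$, respectively a conull subset of $Z$, into countably many large sets $E$, on each of which $w_\xi(\gamma_1),\dots,w_\xi(\gamma_r)$ are constant. For one such set $E$, define a linear map
$$L\colon V\to V'\colon f_{\gamma_ix}\mapsto f'_{w_\xi(\gamma_i)x'}\qquad(\xi\in E).$$
By \eqref{heights} and linearity,
\begin{equation}\label{L}
(Lf)(\Phi\xi)=f(\xi)\qquad\text{for all } f\in V \text{ and }\xi\in E .
\end{equation}

Now let $\gamma\in\Gamma$ be arbitrary, and suppose that $w_\xi(\gamma)=\kappa$ on a large subset $E_1\subset E$. By \eqref{heights} and \eqref{L}, the element $Lf_{\gamma x}-f'_{\kappa x'}$ of $V'$ vanishes on $\Phi(E_1)$. By Lemma \ref{large},
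\begin{equation}\label{Lgamma}
Lf_{\gamma x}=f'_{\kappa x'} .
\end{equation}
This equation determines $\kappa$. Thus the finitely many values $w_\xi(\gamma_i)$ determine all the others, and the whole bijection $w_\xi$ is constant on $E$. By (ii) or (iii) of Lemma \ref{constant}, $w_\xi$ is a fixed group isomorphism $\alpha\colon\Gamma\to\Gamma'$.
\end{se}

\begin{se}[Construction of the isometry]
Equation \eqref{Lgamma} now reads $Lf_{\gamma x}=f'_{\alpha(\gamma)x'}$. So $L$ is surjective, and it is injective by \eqref{L} and Lemma \ref{large}. Moreover,
\begin{equation}\label{intertwine}
L\,\pi(\gamma)\,L^{-1}=\pi'(\alpha(\gamma))\qquad(\gamma\in\Gamma),
\end{equation}
as one sees by applying both sides to the functions $f'_{\kappa x'}$.

The Zariski closure of $\pi(\Gamma)$ in $\mathrm{GL}(V)$ is a Lie group with identity component $\pi(G)$, and likewise for $\Gamma'$. By \eqref{intertwine}, $L$ conjugates these closures, and hence their identity components. We obtain an isomorphism of Lie groups $\psi\colon G\to G'$ with $L\pi(g)L^{-1}=\pi'(\psi(g))$. Since $Lf_x=f'_{x'}$, it follows that
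$$Lf_{gx}=f'_{\psi(g)x'}\qquad(g\in G).$$
Hence $h(gx)=\psi(g)x'$ defines a bijection $h\colon S\to S'$, characterized by $Lf_y=f'_{h(y)}$. The isomorphism $\psi$ maps the stabilizer of $x$ onto that of $x'$ and preserves the Killing form, so $h$ is an isometry. By \eqref{intertwine}, $h(\gamma y)=\alpha(\gamma)h(y)$ for all $\gamma\in\Gamma$. So $h$ descends to a pointed isometry $M\to M'$, and Theorem \ref{B} is proved. \hfill$\Box$
\end{se}

\begin{remark}
The isomorphism $\theta$ entered the proof only through the pair $(\Phi,w)$. For lattices, an orbit equivalence taking $\nu_x$ to $\nu_{x'}$ preserves Radon--Nikodym derivatives, and so provides such a pair. Thus the boundary actions of torsion-free lattices, although all orbit equivalent, admit no \emph{measure-preserving} orbit equivalences other than conjugacies.
\end{remark}

\section{Proof of Theorem \ref{C}}

In variable curvature we have no finite-dimensional space such as $V$. We use the derivatives of the functions $b_\gamma$ instead, first to bound $w_\xi(\gamma)$ uniformly in $\xi$, and then to bring the connectedness of the circle into the measurable setting.

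\begin{se}[The derivative of the Busemann function]
Identify $Z$ with the unit circle in the tangent plane at $x$, with its angular coordinate. Let $v(y,\xi)$ be the unit vector at $y$ pointing to $\xi$. We use the theorem of Hopf and Hirsch--Pugh \cite{HP} that the weak stable foliation of the geodesic flow of a closed negatively curved surface is $C^1$. It says that $v$ is a $C^1$-diffeomorphism from $\widetilde M\times Z$ to the unit tangent bundle of $\widetilde M$.

The gradient of $y\mapsto B_\xi(y,x)$ is $-v(y,\xi)$. Integrating along a path from $x$ to $y$ and differentiating in $\xi$, we see that
$$s(y,\xi):=\frac{\partial}{\partial\xi}B_\xi(y,x)$$
exists, is continuous in $(y,\xi)$, and is $C^1$ in $y$, with gradient $-\partial_\xi v(y,\xi)$. This gradient is non-zero and perpendicular to $v(y,\xi)$. So $s(\cdot,\xi)$ is constant on each geodesic ending at $\xi$, and strictly monotone on each horocycle centred at $\xi$. It vanishes exactly on the geodesic through $x$ that ends at $\xi$.
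\end{se}

\begin{lem}\label{coordinates}
The map $(y,\xi)\mapsto\bigl(B_\xi(y,x),\,s(y,\xi),\,\xi\bigr)$ is a homeomorphism $\widetilde M\times Z\to\R^2\times Z$.
\end{lem}

\begin{proof}
Each geodesic ending at $\xi$ meets each horocycle centred at $\xi$ exactly once, so the map is injective. For surjectivity, it suffices to show that $s(\cdot,\xi)$ takes all real values.

Put $\rho(y,\xi)=\|\partial_\xi v(y,\xi)\|$. The ratio $\rho(y,\xi)/\rho(z,\xi)$ is the absolute value of the derivative of the visual angle at $y$ with respect to the visual angle at $z$. It is a positive, continuous, $\Gamma$-invariant function of $(y,z,\xi)$. As $M$ is compact, it is at least some constant $c>0$ whenever $d(y,z)\le1$.

Let $x_t$ be the ray from $x$ to $\xi$, and let $J$ be a perpendicular stable Jacobi field along it with $\|J(0)\|=1$. Since $s(\cdot,\xi)$ is constant on the geodesics ending at $\xi$, we have $\rho(x_t,\xi)\|J(t)\|=\rho(x,\xi)=1$. Hence $\rho(x_t,\xi)\to\infty$. On the horocycle through $x_t$, the function $s(\cdot,\xi)$ takes all values of modulus at most $c\,\rho(x_t,\xi)$. This proves surjectivity. A continuous bijection between $3$-manifolds is a homeomorphism, by invariance of domain.
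\end{proof}

\begin{se}[Matching the derivatives]
The action of $\Gamma$ on $Z$ is minimal, so $\mu$ has full support. It has no atoms: otherwise the diagonal of $Z\times Z$ would have positive measure, hence full measure, and $\mu$ would be a point mass. For $\gamma\ne1$, the derivative $s(\gamma x,\cdot)$ of $b_\gamma$ has only two zeros, so $b_\gamma$ has finitely many. Both systems are therefore separating, and Lemma \ref{match} gives $\Phi$ and $w_\xi$. We claim that for almost every $\xi$ there is a real number $\lambda_\xi\neq0$ with
\begin{equation}\label{slopes}
s(\gamma x,\xi)=\lambda_\xi\,s'\bigl(w_\xi(\gamma)x',\Phi\xi\bigr)\qquad\text{for all }\gamma\in\Gamma .
\end{equation}

Let $F\subset\Gamma$ be finite. By Lusin's theorem, a conull subset of $Z$ is a countable union of sets $E$ on which $\Phi$ is continuous and injective, \eqref{heights} holds everywhere, and $w_\xi|_F$ is constant. Each $E$ has only countably many isolated points. So for almost every $\xi$, and for every finite $F$, there is a sequence $\eta_k\to\xi$ in such a set $E\ni\xi$, with $\eta_k\neq\xi$. Put
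$$\mathbf s=\bigl(s(\gamma x,\xi)\bigr)_{\gamma\in F},\qquad\mathbf s'=\bigl(s'(w_\xi(\gamma)x',\Phi\xi)\bigr)_{\gamma\in F}.$$
Subtracting \eqref{heights} at $\xi$ from \eqref{heights} at $\eta_k$ gives
$$(\eta_k-\xi)\,\bigl(\mathbf s+o(1)\bigr)=(\Phi\eta_k-\Phi\xi)\,\bigl(\mathbf s'+o(1)\bigr).$$
Neither orbit lies in a geodesic, and $w_\xi$ is onto. So both $\mathbf s$ and $\mathbf s'$ are non-zero once $F$ is large enough, and the displayed identity then shows that they are proportional. Letting $F$ exhaust $\Gamma$ proves the claim.
\end{se}

\begin{lem}\label{bounded}
There is a constant $C$ with $C^{-1}\le|\lambda_\xi|\le C$ for almost every $\xi$. For each $\gamma\in\Gamma$ there is a finite set $F'_\gamma\subset\Gamma'$ that contains $w_\xi(\gamma)$ for almost every $\xi$.
\end{lem}

\begin{proof}
Let $R$ be the diameter of $M$. By Lemma \ref{coordinates} for $M'$, there is an integer $n$ such that, for every $\xi'\in Z'$, at most $n$ elements $\kappa\in\Gamma'$ satisfy
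\begin{equation}\label{box}
|b'_\kappa(\xi')|\le R,\qquad|s'(\kappa x',\xi')|\le1 .
\end{equation}
Given $\xi\in Z$, choose points at distances $0,3R,\dots,3nR$ from $x$ on the horocycle through $x$ centred at $\xi$. Within distance $R$ of each of them, choose a point of $\Gamma x$. This gives $n+1$ distinct elements $\gamma$ with $|b_\gamma(\xi)|\le R$ and $d(x,\gamma x)\le(3n+1)R$. By continuity of $s$, they satisfy $|s(\gamma x,\xi)|\le C_1$, with $C_1$ independent of $\xi$.

If $|\lambda_\xi|\geq C_1$, then \eqref{heights} and \eqref{slopes} show that the $n+1$ distinct elements $w_\xi(\gamma)$ satisfy \eqref{box} at $\xi'=\Phi\xi$. This is a contradiction, so $|\lambda_\xi|<C_1$. Exchanging the two surfaces bounds $|\lambda_\xi|^{-1}$.

For fixed $\gamma$, it now follows from \eqref{heights} and \eqref{slopes} that both coordinates of $w_\xi(\gamma)x'$ with respect to $\Phi\xi$ are bounded independently of $\xi$. By Lemma \ref{coordinates}, the point $w_\xi(\gamma)x'$ stays in a compact set, which contains finitely many orbit points.
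\end{proof}

\begin{se}[A compact model of the orbit equivalence]
The space $W=\prod_{\gamma}F'_\gamma$ is compact, metrizable and totally disconnected. Let $m$ be the image of $\mu$ under
$$\xi\mapsto(\xi,\Phi\xi,w_\xi,\lambda_\xi)\in Z\times Z'\times W\times\{\lambda\in\R:C^{-1}\le|\lambda|\le C\},$$
and let $Y$ be the support of $m$. It is compact. Equations \eqref{heights} and \eqref{slopes} are closed conditions, so \emph{every} point $(\xi,\xi',w,\lambda)$ of $Y$ satisfies
\begin{equation}\label{closed}
b_\gamma(\xi)=b'_{w(\gamma)}(\xi'),\qquad s(\gamma x,\xi)=\lambda\,s'(w(\gamma)x',\xi')\qquad(\gamma\in\Gamma).
\end{equation}
The projection $q\colon Y\to Z$ is onto, because $\mu$ has full support.

We show that $q$ is locally injective. Take $(\xi_0,\xi'_0,w_0,\lambda_0)\in Y$, choose $\gamma$ with $s(\gamma x,\xi_0)\neq0$, and put $\kappa=w_0(\gamma)$. By \eqref{closed}, the derivative of $b'_\kappa$ is non-zero at $\xi_0'$, and hence on an open arc $I'$ around $\xi'_0$. Consider the neighbourhood in $Y$ defined by $w(\gamma)=\kappa$ and $\xi'\in I'$. On it, $\xi$ determines $\xi'$ through the first equation in \eqref{closed} for $\gamma$, and then $\lambda$ through the second. The two equations for an arbitrary $\delta\in\Gamma$ then determine the point $w(\delta)x'$, by Lemma \ref{coordinates}, and hence the element $w(\delta)$.

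Cover $Y$ by finitely many open sets $U_i$ such that $q$ is injective on each closure $\overline{U_i}$. The closed sets $q(\overline{U_i})$ cover the circle $Z$, so one of them contains a non-empty open arc $I$. For this index $i$, the set $\overline{U_i}\cap q^{-1}(I)$ is homeomorphic to $I$, hence connected. Since $W$ is totally disconnected, the coordinate $w$ is constant on it. This set contains the non-empty open subset $U_i\cap q^{-1}(I)$ of the support $Y$, which has positive $m$-measure. We conclude that the whole bijection $w_\xi$ is constant on a set of positive $\mu$-measure.
\end{se}

\begin{se}[Conclusion]
By (iii) of Lemma \ref{constant}, $w_\xi$ is almost everywhere equal to a group isomorphism $\alpha$. So $b'_{\alpha(\gamma)}\circ\Phi=b_\gamma$ almost everywhere, and $b_\gamma$ and $b'_{\alpha(\gamma)}$ have the same essential supremum. Both functions are continuous and both measures have full support, so their maxima agree. By \eqref{max}, this is statement (c) of Theorem \ref{A}, and \ref{mls} provides a pointed isometry $M\to M'$. \hfill$\Box$
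\end{se}

\begin{remark}
In all three theorems, the proof shows that $\theta(u_\gamma)$ is the product of $u_{\alpha(\gamma)}$ and a function of modulus one. So if generators of $\Gamma$ are chosen, and their images under $\alpha$ are used for $\Gamma'$, then $\theta$ preserves the associated non-involutive subalgebras. For manifolds, the extra hypothesis of \cite{CM} is thus a consequence of compatibility with the time evolution.
\end{remark}

\end{document}
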